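\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\isoto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Automorphisms of Hilbert schemes: a short proof]
{Naturality of automorphisms of Hilbert schemes of points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmans, Oberdieck and Rennemo proved that the Hilbert scheme of $n$ points on a weak Fano or general type surface has only the automorphisms coming from the surface, with the exception of Hilbert squares of products of curves. We give a short proof, based on the K\"unneth formula for endomorphisms of the tangent bundle of a cartesian power. The same argument handles isomorphisms between Hilbert schemes and the exceptional case.
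\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ and $Y$ be smooth connected complex projective surfaces, and write $X^{[n]}$ for the Hilbert scheme of length $n$ subschemes of $X$. Transporting subschemes along an isomorphism $g \colon X \isoto Y$ gives a map
\[ g^{[n]} \colon X^{[n]} \isoto Y^{[n]}, \]
and the isomorphisms obtained in this way are called \emph{natural}. There can be others, such as Beauville's involution of the Hilbert square of a general quartic surface \cite[\S6]{Bea2}.

Belmans, Oberdieck and Rennemo \cite{BOR} showed that, with one exception, there are no others when $X$ is of general type ($\omega_X$ is big) or weak Fano ($\omega_X^{-1}$ is nef and big). The purpose of this paper is to give a simpler proof. Their main theorem is the case $Y=X$ of the following statement. They deduce the general case as a corollary, while here it takes no extra work.

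\begin{thm}[\cite{BOR}] \label{thm1}
Let $X$ be weak Fano or of general type, and let $n \geq 1$. If $n=2$, suppose that $X$ is not a product of two curves. Then for any smooth projective surface $Y$, all isomorphisms $X^{[n]} \isoto Y^{[n]}$ are natural. In particular, all automorphisms of $X^{[n]}$ are natural.
\end{thm}

The argument also recovers their description of the excluded case.

\begin{thm}[\cite{BOR}] \label{thm2}
Let $X = C_1 \times C_2$, where the smooth projective curves $C_1, C_2$ both have genus $0$ or both have genus at least $2$. Then the natural automorphisms form a subgroup of index $2$ in $\Aut(X^{[2]})$.
\end{thm}

Hayashi \cite{Hay} independently proved such results for rational surfaces of anticanonical Iitaka dimension at least $1$. More is known today. Bansal, Sarkar and Vats \cite[Theorem A]{BSV} determined the pairs $(X,n)$ for which some non-natural automorphism preserves the divisor of non-reduced subschemes. Sarkar \cite[Theorem A]{Sar1} showed that every automorphism preserves this divisor unless $X$ is a K3 or abelian surface. Together these results contain the case $Y=X$ of Theorem~\ref{thm1}. Like \cite{BOR}, the classification in \cite{BSV} starts by descending automorphisms to the symmetric product $X^{(n)}$.

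The proof in \cite{BOR} has four stages. An automorphism is first descended to $X^{(n)}$, by a study of the singular locus of the symmetric product of the (anti)canonical model. It is then lifted to the complement of the big diagonal in $X^n$, using the local topology at the small diagonal and a lemma on automorphisms of wreath products. Next it is extended to $X^n$. Finally $\Aut(X^n)$ is computed from the Krull--Schmidt theorem, Beauville's results on surfaces with split tangent bundle, and the uniqueness of product decompositions of canonically polarized varieties.

We use none of these ingredients. Kodaira's lemma and a comparison of two divisors show that the locus of reduced subschemes is preserved, and from then on we stay in this locus. There the map lifts for formal reasons once $X$ is replaced by a finite \'etale cover $Z$. The main point is the vanishing
\[ \HH^0(Z,\Omega_Z) \otimes \HH^0(Z,T_Z) = 0, \]
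which makes every endomorphism of $T_{Z^n}$ block diagonal. The lifted map defines $n$ projectors of this bundle, and the covering group permutes them. One observation about this action (Lemma~\ref{lemma_key}) then does the work of the last three stages above.

The plan of controlling the non-reduced locus by the canonical bundle, passing to ordered points and splitting the tangent bundle comes from \cite{BOR}. Invariant subbundles of $T_{X^n}$ also appear in Sarkar's study \cite{Sar2} of the tangent bundle of $X^{[n]}$. That a map respecting the tangent splitting of a product is itself a product is a classical remark, see \cite[(1.2)]{Bea3}. The two lemmas of Section~\ref{section_prelim} are standard as well, and for automorphisms of the surfaces in Theorem~\ref{thm1} the statement of Proposition~\ref{prop_diagonal} is known from \cite{BOR, Sar1}. No result of \cite{BOR, BSV, Hay, Sar1, Sar2} is used in the proofs.

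\section{Preliminaries} \label{section_prelim}
From now on $n \geq 2$, the case $n=1$ being trivial. Let $X$ be a smooth connected quasi-projective surface, and let $F_X \subset X^n$ be the set of $n$-tuples of distinct points. Its complement has codimension $2$, so $\pi_1(F_X) = \pi_1(X)^n$. The projections of a cartesian power are denoted by $p_i$.

We use the following basic facts, see \cite{Fog}, \cite[\S6]{Bea1} and \cite[Chapter 7]{BK}. The variety $X^{[n]}$ is smooth and irreducible, and the non-reduced subschemes form an irreducible divisor $E_X$. The Hilbert--Chow morphism $\epsilon \colon X^{[n]} \to X^{(n)}$ identifies
\[ U_X := X^{[n]} \setminus E_X \]
with $F_X/\Sy_n$, and its fibre through a general point of $E_X$ is a $\p^1$. For $n=2$ we have $X^{[2]} = \mathrm{Bl}_{\Delta}(X^2)/\Sy_2$, and $E_X$ is a $\p^1$-bundle over $X$.

For a line bundle $\CL$ on $X$, the bundle $\bigotimes_i p_i^*\CL$ descends to a line bundle on $X^{(n)}$, which is ample if $\CL$ is. Its pullback under $\epsilon$ is denoted by $\CL_{[n]}$. This construction respects tensor products, and
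\[ \omega_{X^{[n]}} \cong (\omega_X)_{[n]}. \]
If a section $s$ cuts out a divisor $B \subset X$, then $\bigotimes_i p_i^*s$ gives a section of $\CO(B)_{[n]}$. Its zero set is the locus $D_B \subset X^{[n]}$ of subschemes meeting $B$.

For compact surfaces the first lemma is in \cite[\S6]{Bea1}. We include a proof because we need it for open ones.

\begin{lemma} \label{lemma_pi1}
For a smooth connected quasi-projective surface $V$ the group $\pi_1(V^{[n]})$ is abelian.
\end{lemma}
\begin{proof}
The covering $F_V \to U_V$ gives an exact sequence
\[ 1 \to \pi_1(V)^n \to \pi_1(U_V) \to \Sy_n \to 1, \]
and conjugation by an element of $\pi_1(U_V)$ permutes the $n$ factors according to its image in $\Sy_n$. The map $\pi_1(U_V) \to \pi_1(V^{[n]})$ is surjective since $V^{[n]}$ is smooth. Let $K$ be its kernel.

Take local coordinates $u,v$ on $V$. The subschemes $\{u^2 = t,\ v=0\}$ for small $t$, together with $n-2$ fixed points elsewhere, form a disc in $V^{[n]}$. Its boundary is a loop in $U_V$ exchanging two points. So the image of $K$ in $\Sy_n$ is a normal subgroup containing a transposition, hence is $\Sy_n$. Therefore $\pi_1(V)^n$ surjects onto $\pi_1(V^{[n]})$ and all $n$ factors have the same image. Distinct factors commute, and the lemma follows.
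\end{proof}

\begin{lemma} \label{lemma_blocks}
Let $Z$ be a smooth projective surface, weak Fano or of general type, and let $W \subset Z^n$ be the complement of a closed algebraic subset of codimension at least $2$. Then every endomorphism of $T_W = \bigoplus_i p_i^*T_Z$ has the form $\bigoplus_i p_i^*a_i$ for unique $a_1, \ldots, a_n \in \End(T_Z)$.
\end{lemma}
We call $a_i$ the $i$-th \emph{block} of the endomorphism.
\begin{proof}
Every endomorphism extends to $Z^n$ by Hartogs' theorem. On $Z^n$ the K\"unneth formula gives $\End(p_i^*T_Z) = \End(T_Z)$ and
\[ \Hom(p_i^*T_Z, p_k^*T_Z) = \HH^0(Z,\Omega_Z) \otimes \HH^0(Z,T_Z) \qquad \text{for } i \neq k. \]
If $Z$ is of general type, then $\Aut(Z)$ is finite \cite{Mat}, so $\HH^0(Z,T_Z)=0$. If $\omega_Z^{-1}$ is nef and big, then $\HH^1(Z,\CO_Z)=0$ by Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz}, so $\HH^0(Z,\Omega_Z)=0$ by Hodge symmetry.
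\end{proof}

\section{The basic strategy}
This section sketches the argument in its easiest case, and is not needed for the proof in Section~\ref{section_general}. Suppose that $X$ is simply connected, that one of $\omega_X^{\pm 1}$ is ample, and that $n \geq 3$. Let $\sigma \in \Aut(X^{[n]})$.

\vspace{5pt}
\noindent\emph{Step 1.} (Reduction to the configuration space)
The curves of canonical degree zero in $X^{[n]}$ are those contracted by $\epsilon$. They sweep out $E_X$, so $\sigma$ preserves $U_X$.

\vspace{5pt}
\noindent\emph{Step 2.} (Lifting)
As $F_X$ is the universal cover of $U_X$, we can lift $\sigma$ to an automorphism $f$ of $F_X$ normalizing $\Sy_n$. Up to here we have followed \cite{BOR}.

\vspace{5pt}
\noindent\emph{Step 3.} (Splitting)
Pull back by $f$ the projectors onto the summands $p_j^*T_X$. This gives orthogonal idempotents $e_1, \ldots, e_n$, which are block diagonal and are permuted transitively by $\Sy_n$. If the $i$-th block of $e_j$ is non-zero, then the stabilizer of $i$ fixes $e_j$, since orthogonal idempotents cannot share a non-zero block. The stabilizers of two indices generate $\Sy_n$, so each $e_j$ has only one non-zero block. Thus each coordinate of $f$ depends on a single variable, and equivariance shows that $\sigma$ is natural.

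\section{The general case} \label{section_general}
In this section $X$ and $Y$ are smooth connected projective surfaces.

\subsection{Reduction to the configuration space}
\begin{prop} \label{prop_diagonal}
If $\omega_X$ or $\omega_X^{-1}$ is big, then every isomorphism $\sigma \colon X^{[n]} \isoto Y^{[n]}$ maps $U_X$ onto $U_Y$.
\end{prop}
\begin{proof}
Suppose that the prime divisor $P = \sigma^{-1}(E_Y)$ is not $E_X$. By Kodaira's lemma \cite[Corollary 2.2.7]{Laz} we can write $\omega_X^{\otimes m} \cong \CA \otimes \CO(B)$ with $m \in \mathbb{Z}$, $\CA$ ample and $B$ effective.

A general point of $P$ lies on a complete irreducible curve $\ell$ of canonical degree zero, namely the preimage under $\sigma$ of a Hilbert--Chow fibre. As $\ell$ meets $U_X$, it is not contracted by $\epsilon$, so $\CA_{[n]} \cdot \ell > 0$. Hence $\CO(B)_{[n]} \cdot \ell < 0$ and $\ell \subset D_B$. It follows that $P \subset D_C$ for an irreducible component $C$ of $B$. The divisor $D_C$ is irreducible: it does not contain $E_X$, and $D_C \cap U_X$ is the image of an open subset of $C \times X^{n-1}$. Thus
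\[ \sigma(D_C) = E_Y. \]

If $n=2$ this is impossible, because $E_Y$ is smooth while $D_C$ is singular. Indeed, the preimage of $D_C$ under the \'etale map $F_X \to X^{[2]}$ has two components, given by $C \times X$ and $X \times C$, and they meet at the pairs of distinct points of $C$.

If $n \geq 3$ we compare the complements and get $(X \setminus C)^{[n]} \cong U_Y$. But $\pi_1(U_Y)$ surjects onto the non-abelian group $\Sy_n$, contradicting Lemma~\ref{lemma_pi1}.
\end{proof}

\subsection{Lifting} \label{subsection_lifting}
Let $\sigma \colon U_X \isoto U_Y$ be an isomorphism. The kernel of
\[ \pi_1(X)^n = \pi_1(F_X) \longrightarrow \pi_1(U_X) \xrightarrow{\ \sigma_*\ } \pi_1(U_Y) \longrightarrow \Sy_n \]
meets each factor in a normal subgroup of finite index. So it contains $N^n$ for some normal subgroup $N \subset \pi_1(X)$ of finite index. Fix any such $N$, let $q \colon Z \to X$ be the corresponding \'etale cover, with Galois group $G = \pi_1(X)/N$, and let $W \subset Z^n$ be the preimage of $F_X$.

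The complement of $W$ has codimension $2$, so $\pi_1(W) = N^n$. Moreover $W \to U_X$ is a connected Galois cover with group
\[ \Gamma = G^n \rtimes \Sy_n. \]
By the choice of $N$, the map $\sigma$ lifts to a morphism of finite \'etale covers
\[
\begin{tikzcd}
W \ar{d} \ar{r}{f} & F_Y \ar{d} \\
U_X \ar{r}{\sigma} & U_Y.
\end{tikzcd}
\]
Since both covers are connected and Galois, there is a surjective homomorphism $\theta \colon \Gamma \to \Sy_n$ such that
\begin{equation} \label{eq_equivariance}
f \circ \gamma = \theta(\gamma) \circ f \qquad \text{for all } \gamma \in \Gamma,
\end{equation}
and $f$ identifies $F_Y$ with $W/\ker\theta$.

\subsection{Splitting the lift}
We keep this notation and assume that $X$ is weak Fano or of general type. Then so is $Z$, because $\omega_Z = q^*\omega_X$.

Write $f = (f_1, \ldots, f_n)$. The differential of $f$ is an isomorphism
\[ T_W \cong f_1^*T_Y \oplus \cdots \oplus f_n^*T_Y. \]
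Let $e_j \in \End(T_W)$ be the projector onto the $j$-th summand, and let $e_{ij} \in \End(T_Z)$ be its $i$-th block, as in Lemma~\ref{lemma_blocks}. For fixed $i$, the blocks $e_{i1}, \ldots, e_{in}$ are orthogonal idempotents with sum $1$. In particular each has constant rank. Since $\ker e_j = \ker df_j$, the rank of $e_{ij}$ is the rank of the derivative of $f_j$ with respect to the $i$-th variable.

The group $\Gamma$ acts on $\End(T_W)$ by $\gamma \cdot a = d\gamma \circ a \circ d\gamma^{-1}$, and \eqref{eq_equivariance} gives
\begin{equation} \label{eq_permute}
\gamma \cdot e_j = e_{\theta(\gamma)(j)}.
\end{equation}
Consider the subgroups which leave one coordinate untouched,
\[ \Gamma_i = \{ \gamma \in \Gamma \mid p_i \circ \gamma = p_i \} \cong G^{n-1} \rtimes \Sy_{n-1}. \]

\begin{lemma} \label{lemma_key}
If $e_{ij} \neq 0$, then $\theta(\Gamma_i)$ fixes $j$.
\end{lemma}
\begin{proof}
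Let $\gamma \in \Gamma_i$ and $j' = \theta(\gamma)(j)$. The $i$-th block $a_i$ of an endomorphism $a$ is characterized by $dp_i \circ a = p_i^*a_i \circ dp_i$, so it is not changed by $\gamma$. By \eqref{eq_permute} we get $e_{ij'} = e_{ij}$. Hence $e_{ij}e_{ij'} = e_{ij} \neq 0$, and orthogonality forces $j'=j$.
\end{proof}

We say that $f$ is \emph{split} if each $e_j$ has exactly one non-zero block.

\begin{prop} \label{prop_split}
If $f$ is split, then $\sigma = g^{[n]}|_{U_X}$ for an isomorphism $g \colon X \isoto Y$.
\end{prop}
\begin{proof}
For every $i$ some $e_{ij}$ is non-zero. After composing $f$ with a permutation we may therefore assume that $e_j$ is the projector onto $p_j^*T_Z$ for all $j$. Then $df_j$ vanishes along the fibres of $p_j \colon W \to Z$, which is a surjective submersion with connected fibres. So $f = g_1 \times \cdots \times g_n$ for holomorphic, hence algebraic, maps $g_j \colon Z \to Y$. They are \'etale because $f$ is.

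By \eqref{eq_permute}, $\theta$ is now the standard projection $G^n \rtimes \Sy_n \to \Sy_n$. Thus \eqref{eq_equivariance} says that the $g_j$ are $G$-invariant and all equal, that is, $g_j = g \circ q$ for a single \'etale map $g \colon X \to Y$. Since $g \times \cdots \times g$ maps $F_X$ into $F_Y$, the map $g$ is injective. It is therefore an isomorphism, and it induces $\sigma$.
\end{proof}

\begin{prop} \label{prop_nonsplit}
If $f$ is not split, then $n=2$, all four blocks $e_{ij}$ have rank $1$, the map $\sigma$ lifts to an isomorphism $F_X \isoto F_Y$, and $X$ is a product of two smooth curves.
\end{prop}
\begin{proof}
Choose $j$ and $i \neq k$ such that $e_{ij}$ and $e_{kj}$ are non-zero. By Lemma~\ref{lemma_key} the group $\theta(\langle \Gamma_i, \Gamma_k \rangle)$ fixes $j$. For $n \geq 3$ we have $\langle \Gamma_i, \Gamma_k \rangle = \Gamma$, which contradicts the surjectivity of $\theta$. So $n=2$, and $\ker\theta$ contains $\langle \Gamma_1, \Gamma_2 \rangle = G^2$. Both groups have index $2$, so they are equal, and $f$ descends to an isomorphism
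\[ (\bar{f}_1, \bar{f}_2) \colon F_X = W/G^2 \isoto F_Y. \]
As $e_j$ has rank $2$, both its blocks have rank $1$. The same then holds for the other projector $1-e_j$.

Fix $x_0 \in X$. The maps $\bar{f}_1(-,x_0)$ and $\bar{f}_2(-,x_0)$ from $X \setminus \{x_0\}$ to $Y$ have rank $1$ everywhere, so the closures of their images are irreducible curves. The two maps factor through the normalizations $C_1, C_2$ of these curves, and together they give an injective morphism
\[ h \colon X \setminus \{x_0\} \to C_1 \times C_2. \]
Thus $h$ is a birational map between smooth projective surfaces which contracts no curve. The inverse of such a map is a morphism, and hence a composition of blow-ups of points \cite[Lemma II.10, Theorem II.11]{Bea4}. But $C_1 \times C_2$ contains no $(-1)$-curve, since its canonical bundle has even degree on every curve. Therefore $X \cong C_1 \times C_2$.
\end{proof}

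\subsection{Proof of Theorem~\ref{thm1}}
By Proposition~\ref{prop_diagonal} an isomorphism $\sigma \colon X^{[n]} \isoto Y^{[n]}$ restricts to $U_X \isoto U_Y$. Choose a lift $f$ as in \S\ref{subsection_lifting}. It is split by Proposition~\ref{prop_nonsplit} and the hypothesis of the theorem. By Proposition~\ref{prop_split}, $\sigma$ agrees with some $g^{[n]}$ on the dense open set $U_X$, hence everywhere. \qed

\subsection{Proof of Theorem~\ref{thm2}}
As in \cite{BOR}, consider the involution
\[ \big((x_1,y_1),(x_2,y_2)\big) \mapsto \big((x_1,y_2),(x_2,y_1)\big) \]
of $X^2$. It commutes with $\Sy_2$ and fixes the diagonal pointwise, so it acts on $X^{[2]} = \mathrm{Bl}_\Delta(X^2)/\Sy_2$. On $X^{(2)}$ it fixes every cycle $2x$ without being the identity, so it is not natural.

Now let $\sigma$ be any non-natural automorphism of $X^{[2]}$. The surface $X$ is Fano or of general type, so by Propositions~\ref{prop_diagonal}, \ref{prop_split} and~\ref{prop_nonsplit} the map $\sigma$ lifts to some $f \in \Aut(F_X)$. We may thus take $Z=X$, and all blocks $e_{ij}$ have rank $1$. The projectors $e_1, e_2$ have sum $1$ and are exchanged by $\Sy_2$. So their blocks are $(a,1-a)$ and $(1-a,a)$ for an idempotent $a \in \End(T_X)$ of rank $1$.

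For $i \neq k$ we have $\HH^0(\Omega_{C_i}) \otimes \HH^0(T_{C_k}) = 0$, so the K\"unneth formula gives $\End(T_X) = \BC \times \BC$. Hence $a$ and $1-a$ are the only idempotents of rank $1$, and the set $\{e_1,e_2\}$ does not depend on $\sigma$. If $\sigma'$ is a second non-natural automorphism, with lift $f'$, then $f' \circ f^{-1}$ therefore permutes the projectors onto $p_1^*T_X$ and $p_2^*T_X$. So it is split, and $\sigma' \circ \sigma^{-1}$ is natural by Proposition~\ref{prop_split}. \qed

\end{document}
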